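# The Reach of Spectral Simplicity: Closed-Form Entropy Convergence Requires Finitely Many Predictive States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riechers and Crutchfield expressed the myopic entropy rate of a hidden Markov model (HMM) as a sum over the eigenvalues of its mixed-state dynamic. The sum is finite when the mixed states are finite in number. We prove a strong converse. For an HMM with algebraic parameters, the myopic entropy rate obeys a linear recurrence with polynomial coefficients if and only if the process has finitely many predictive states. Its generating function is therefore either rational or a solution of no linear differential equation with polynomial coefficients. The equivalence extends to all real parameters under Schanuel's conjecture. Unconditionally, almost every fully connected HMM has no closed form of this kind. We also bound the number of modes needed to fit a finite window of entropies, identify the unifilar generators that have closed forms, and give the asymptotic expansion that replaces the finite sum for positive generators. An appendix works through one example.

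**Keywords:** hidden Markov model, entropy convergence, mixed-state presentation, holonomic sequence, unit equation

**When an observer can hold only finitely many beliefs about a process, the decay of its uncertainty is a finite sum of modes. Here we show that, for algebraic parameters, this is the only way such a sum arises. The reason is arithmetic. Infinitely many beliefs force new primes to keep appearing in the word probabilities, and no recurrence can keep producing their logarithms.**

## I. Introduction

A finite hidden mechanism can demand an infinite predictor. Blackwell observed that conditioning on the output of a finite HMM typically produces infinitely many distributions over its states [2]. Yet infinitely many states need not preclude a simple answer. Block entropy is a single average over all of them, and averages often simplify. So, which HMMs have entropy curves in closed form?

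Riechers and Crutchfield [1] gave a sufficient condition. They wrote the myopic entropy rate and the state uncertainty as matrix elements of powers of the mixed-state transition matrix. When that matrix is finite, they obtained finite spectral decompositions, even without diagonalizability. They named infinite-state processes as the next challenge.

Later and parallel work on infinite mixed-state sets gives analyticity in the parameters [3], cycle expansions [4], and convergent numerical methods [5]. To our knowledge, none of it decides whether a finite formula exists.

We show that finiteness is also necessary. This holds even if the formula may use an arbitrary complex matrix, and even if it may use recurrence coefficients that vary polynomially with the length.

Two lines of work inform the proof. Bell and Smertnig used unit equations to show that a weighted automaton whose values lie in a finitely generated group is equivalent to an unambiguous one [6]. We borrow that tool. Gerhold used Schanuel's conjecture to show that $\ln L$ obeys no polynomial recurrence [7], and analytic proofs followed [8]. Those proofs start from an explicit formula for the sequence, which block entropies lack. The new step here is to separate the entropy by primes, where nonnegativity prevents cancellation.

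Section II fixes notation and states the results we import. Section III ties predictive states to the arithmetic of word probabilities. Section IV ties that arithmetic to closed forms and proves the main result, Theorem 1. Section V treats unifilar and positive generators. Section VI and the Appendix give examples.

## II. Finite Spectra and Word Probabilities

### A. Closed forms

An HMM has $n$ states, a finite alphabet $\mathcal A$, nonnegative matrices $T^{(x)}$ whose sum is stochastic, and a start distribution $\pi$. Its *parameters* are the entries of $\pi$ and of the $T^{(x)}$. Stationarity is assumed only where stated. A word $w=x_1\cdots x_L$ has probability

$$p(w)=\langle\pi|T^{(w)}|\mathbf 1\rangle,\qquad T^{(w)}=T^{(x_1)}\cdots T^{(x_L)} .$$

If $p(u)>0$, the word $u$ induces the *mixed state* $\langle\eta^u|=\langle\pi|T^{(u)}/p(u)$. It also induces the *predictive state* $p(\cdot|u)$, the conditional law of the future. Predictive states are thus the causal states with the transient ones included. Distinct mixed states may give the same predictive state.

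Using natural logarithms, the block entropy, myopic entropy rate, and state uncertainty are

$$H(L)=-\sum_{|w|=L}p(w)\ln p(w),\qquad h_\mu(L)=H(L)-H(L-1),\qquad \mathcal H(L)=\sum_{|w|=L}p(w)\,\mathrm H[\eta^w].$$

Recall from Ref. [1] that

$$h_\mu(L)=\langle\delta_\pi|W^{L-1}|\mathrm H(W^{\mathcal A})\rangle,\qquad \mathcal H(L)=\langle\delta_\pi|W^{L}|\mathrm H[\eta]\rangle, \tag{1}$$

where $W$ is the transition matrix of the mixed-state presentation (MSP). The first identity holds equally with $W$ taken over predictive states. The complexity spectrum of Ref. [1] is built from the generating function

$$E(z)=\sum_{L\ge1}h_\mu(L)z^{-L}.$$

**Definition.** A sequence $F$ has a *finite spectrum* if $F(L)=\langle\alpha|A^{L-1}|\beta\rangle$ for all $L\ge1$, for some finite complex matrix $A$ and vectors $\alpha,\beta$. It is *holonomic* if there are complex polynomials $q_0,\dots,q_r$, not all zero, with

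$$\sum_{j=0}^r q_j(L)F(L+j)=0\quad\text{for all large }L. \tag{2}$$

A finite spectrum is exactly the closed form of Ref. [1]: finitely many polynomial-times-exponential terms plus finitely many ephemeral ones. Equivalently, the generating function is rational. By Cayley–Hamilton, such a sequence is holonomic.

The holonomic class is much larger. It consists of the sequences whose generating functions solve a linear differential equation with polynomial coefficients, including all algebraic and hypergeometric functions. It is closed under sums and partial sums [9].

### B. Arithmetic tools

Let $K\subset\mathbb R$ be the field generated by the parameters. Let $R$ be the integral closure in $K$ of the ring they generate. Every $p(w)$ lies in $R$.

By a *prime* we mean the valuation $v:K^\times\to\mathbb Z$ of a height-one prime ideal of $R$. For rational parameters, these are the ordinary primes that divide no denominator. The following facts are standard [10]:

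- Every prime is nonnegative on $R\setminus\{0\}$.
- Each $a\in K^\times$ has $v(a)=0$ for all but finitely many $v$.
- The elements with $v(a)=0$ for every $v$ form the unit group $R^\times$, which is finitely generated.

We import four deeper theorems. Write $\overline{\mathbb Q}$ for the algebraic numbers.

**Unit equations** [11]. If $G\subset\mathbb C^\times$ is a finitely generated group, then $y_1+\dots+y_k=1$ has only finitely many solutions in $G^k$ with no vanishing subsum.

**Baker** [12]. Logarithms of algebraic numbers that are linearly independent over $\mathbb Q$ are linearly independent over $\overline{\mathbb Q}$.

**Roy** [13]. Let $\mathbb L$ be the $\overline{\mathbb Q}$-span of $1$ and the logarithms of algebraic numbers. If a complex subspace $V\subset\mathbb C^N$ contains no nonzero algebraic vector, then $V\cap\mathbb L^N$ has finite dimension over $\overline{\mathbb Q}$.

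**Waldschmidt–Masser** [14]. Let $M$ be an $m\times m$ matrix of logarithms of algebraic numbers with rank less than $m/2$. Then for some $P,Q\in\mathrm{GL}_m(\mathbb Q)$, the matrix $PMQ$ has an $m'\times m''$ block of zeros with $m'+m''>m$.

## III. Predictive States and Multiplicative Structure

Let $\Gamma$ be the multiplicative group generated by the nonzero word probabilities. In this section the parameters are arbitrary real numbers.

Suppose first that there are finitely many predictive states. The chain rule writes each $p(w)$ as a product of next-symbol probabilities drawn from a finite list. So $\Gamma$ is a subgroup of a finitely generated abelian group, and is finitely generated.

For the converse, note that positive numbers have no vanishing subsum. The unit-equation theorem, applied to each possible support, gives:

$(\ast)$ *For a finitely generated group $G$ of positive reals, only finitely many probability vectors of a given length have all their nonzero entries in $G$.*

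Now suppose $\Gamma$ is finitely generated. The vector with entries $p(w|u)=p(uw)/p(u)$, for $w\in\mathcal A^n$, is a probability vector whose nonzero entries lie in $\Gamma$. By $(\ast)$, it takes finitely many values as $u$ varies.

This vector determines the predictive state. To see this, let $U_k$ be the span of the $T^{(w)}|\mathbf 1\rangle$ with $|w|\le k$. Since $U_{k+1}=U_0+\sum_xT^{(x)}U_k$, the chain stops growing once two consecutive terms agree. Hence $U_n$ contains every $T^{(w)}|\mathbf 1\rangle$. So $p(\cdot|u)$ is determined by its values on words of length at most $n$, and these are marginals of its values on $\mathcal A^n$. We have shown:

**Proposition 1.** *An HMM has finitely many predictive states if and only if $\Gamma$ is finitely generated.*

One consequence is immediate. The time reversal of a stationary HMM is again an HMM, and it has the same set of word probabilities. So finiteness of the set of predictive states is invariant under time reversal. Finiteness of the *recurrent* causal states is not invariant [15]. That asymmetry disappears when transient states are counted.

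## IV. Closed Forms and Their Obstruction

### A. Entropy, one prime at a time

It helps to work slightly more generally. For each $L\ge0$, let $\mathcal P_L$ be a finite list of positive elements of $R$. For a prime $v$, define

$$F(L)=-\sum_{a\in\mathcal P_L}a\ln a,\qquad F_v(L)=-\sum_{a\in\mathcal P_L}a\,v(a).$$

Every $a$ is positive and every $v(a)$ is nonnegative. So the second sum has no cancellation:

$$F_v(L)=0\iff v(a)=0\ \text{ for all }a\in\mathcal P_L. \tag{3}$$

Call the least $L$ with $F_v(L)\ne0$ the *onset* of $v$. Only finitely many primes have onset below any given bound.

Let $G$ be the group generated by all the lists. Suppose only finitely many primes have an onset. By Eq. (3), those valuations map $G$ into some $\mathbb Z^t$ with kernel inside $R^\times$. Therefore:

$(\ast\ast)$ *If only finitely many primes have an onset, then $G$ is finitely generated.*

Until Sec. IV E, assume the parameters are algebraic. Let $\mathbb L_K\subset\mathbb L$ be the $\overline{\mathbb Q}$-span of the numbers $\ln a$ with $0<a\in K$. Choose among these numbers a basis of their $\mathbb Q$-span. By Baker's theorem, it is also a $\overline{\mathbb Q}$-basis of $\mathbb L_K$. Hence each prime defines a $\overline{\mathbb Q}$-linear map

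$$\partial_v:\mathbb L_K\to\overline{\mathbb Q},\qquad \partial_v\ln a=v(a),\qquad \partial_vF(L)=F_v(L).$$

On any finite-dimensional subspace of $\mathbb L_K$, all but finitely many $\partial_v$ vanish.

### B. Recurrences admit finitely many primes

Suppose $F$ obeys Eq. (2) for $L\ge L_0$, with polynomials of degree at most $g$. We cannot apply $\partial_v$ directly, because the coefficients may be transcendental. Roy's theorem removes this difficulty.

Set $N=(r+1)(g+1)$ and

$$y_L=\bigl(L^kF(L+j)\bigr)_{0\le j\le r,\ 0\le k\le g}\in\mathbb L_K^N .$$

Equation (2) says that all $y_L$ with $L\ge L_0$ lie in one hyperplane $V\subset\mathbb C^N$.

Let $V_0\subset V$ be the complex span of the algebraic vectors in $V$. It is the kernel of a surjective linear map $\Phi:\mathbb C^N\to\mathbb C^{N'}$ with algebraic entries. Here $N'\ge1$, since $V\neq\mathbb C^N$.

The image $\Phi(V)$ contains no nonzero algebraic vector. Indeed, suppose $y\in V$ and $\Phi y$ is algebraic. Choose an algebraic $y'$ with $\Phi y'=\Phi y$. Then $y-y'\in V_0\subset V$, so $y'\in V$. Being algebraic, $y'$ lies in $V_0$, and so $\Phi y=0$.

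By Roy's theorem, the vectors $\Phi y_L$ with $L\ge L_0$ span a finite-dimensional space over $\overline{\mathbb Q}$. Their first coordinates have the form

$$Z(L)=\sum_{j=0}^rQ_j(L)F(L+j).$$

The polynomials $Q_j$ have algebraic coefficients and are not all zero, since the first row of $\Phi$ is nonzero.

The numbers $Z(L)$ span a finite-dimensional subspace of $\mathbb L_K$. So, for all but finitely many primes, applying $\partial_v$ gives

$$\sum_{j=0}^rQ_j(L)F_v(L+j)=0\qquad(L\ge L_0). \tag{4}$$

Let $J$ be the largest index with $Q_J\ne0$. Choose $L_1\ge L_0$ such that $Q_J(L)\neq0$ for all $L\ge L_1$. After discarding finitely many more primes, $F_v(L)=0$ for all $L<L_1+J$. Equation (4) then gives $F_v(L)=0$ for every $L$, by induction.

So only finitely many primes have an onset. With $(\ast\ast)$, this proves:

**Proposition 2.** *For algebraic parameters, if $F$ is holonomic then $G$ is finitely generated.*

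### C. The dichotomy

Take $\mathcal P_L$ to be the nonzero probabilities of the words of length $L$. Then $F=H$ and $G=\Gamma$. If $h_\mu(L)$ is holonomic, so is its partial sum $H(L)$. Propositions 2 and 1 then give finitely many predictive states. In turn, finitely many predictive states give a finite spectrum by Eq. (1), and a finite spectrum is holonomic.

State uncertainty is handled by a second choice of lists. Let $a_s(w)$ be entry $s$ of $\langle\pi|T^{(w)}$. The chain rule for entropy gives

$$H(L)+\mathcal H(L)=-\sum_{|w|=L}\sum_s a_s(w)\ln a_s(w).$$

Suppose both $h_\mu(L)$ and $\mathcal H(L)$ are holonomic. Two applications of Proposition 2 place all nonzero $p(w)$ and $a_s(w)$ in one finitely generated group. Each mixed state $\bigl(a_s(w)/p(w)\bigr)_s$ is then a probability vector with nonzero entries in that group. By $(\ast)$, the MSP is finite. The converse is again Eq. (1).

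We arrive at the main result.

**Theorem 1.** *For an HMM with algebraic parameters, the following are equivalent:*

1. *The process has finitely many predictive states.*
2. *$h_\mu(L)$ has a finite spectrum; that is, $E(z)$ is rational.*
3. *$h_\mu(L)$ is holonomic.*
4. *The nonzero word probabilities generate a finitely generated group.*

*Moreover, the HMM's own MSP is finite if and only if both $h_\mu(L)$ and $\mathcal H(L)$ are holonomic.*

Thus, for these models, the construction of Ref. [1] over predictive states finds every finite spectrum that exists. When it fails, no algebraic or hypergeometric $E(z)$ takes its place.

The proof of the four equivalences used only that $p$ is a probability law with a finite real matrix representation. They therefore also hold for observable-operator models and finite-dimensional quantum generators with algebraic entries.

### D. Finite windows

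The obstruction is visible at finite lengths. Let the parameters be rational, and let a prime $v$ have onset $m$ for $F=H$. Consider the Hankel matrix

$$M=\bigl[h_\mu(i+j+1)\bigr]_{0\le i,j<m}.$$

Its entries are rational combinations of logarithms of positive rationals, and so are logarithms of algebraic numbers.

The entries of $\partial_vM$ vanish when $i+j+1<m$. They equal $H_v(m)\ne0$ when $i+j+1=m$. So $\partial_vM$ is invertible.

If $M$ had rank less than $m/2$, Waldschmidt–Masser would give a zero block in $PMQ$ with $m'+m''>m$. The same block would vanish in $P(\partial_vM)Q$, making it singular. Hence $\operatorname{rank}M\ge m/2$.

Finally, a $d$-dimensional spectral formula factors $M$ as $M_{ij}=\langle\alpha|A^i\cdot A^j|\beta\rangle$, so $\operatorname{rank}M\le d$. This yields:

**Theorem 2.** *Let the parameters be rational. Suppose a prime dividing no denominator first divides a nonzero word probability at length $m$. Then any $d\times d$ complex matrix with $h_\mu(L)=\langle\alpha|A^{L-1}|\beta\rangle$ for $1\le L\le2m-1$ has $d\ge m/2$.*

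Listing those $2m-1$ values with a shift matrix takes dimension $2m-1$. So no spectral formula compresses them by more than a factor of four. With infinitely many predictive states, $(\ast\ast)$ and Proposition 1 show that this happens for infinitely many $m$.

### E. Real parameters

Algebraicity entered Theorem 1 only through Proposition 2. We can relax it in two ways.

The first is conditional. Schanuel's conjecture asserts that for $\mathbb Q$-linearly independent $x_1,\dots,x_N$, the field $\mathbb Q(x_1,\dots,x_N,e^{x_1},\dots,e^{x_N})$ has transcendence degree at least $N$.

Let the parameters be real and let $F$ be holonomic. All values of $F$ lie in the field $K'$ generated by $K$, the coefficients in Eq. (2), and finitely many initial values. Let $t<\infty$ be its transcendence degree.

Suppose infinitely many primes have an onset. Choose $v_0,\dots,v_t$ with onsets $m_0<\dots<m_t$. Let $\gamma_1,\dots,\gamma_N$ be a basis of the free abelian group generated by $\mathcal P_0,\dots,\mathcal P_{m_t}$. Expanding each $a$ in this basis gives $B_{ij}\in K$ with

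$$F(m_i)=\sum_jB_{ij}\ln\gamma_j,\qquad F_{v_k}(m_i)=\sum_jB_{ij}\,v_k(\gamma_j).$$

The matrix $[F_{v_k}(m_i)]$ is triangular with nonzero diagonal, so $B$ has rank $t+1$. The $\ln\gamma_j$ thus satisfy $t+1$ independent affine equations over $K'$.

It follows that $K'(\ln\gamma_1,\dots,\ln\gamma_N)$ has transcendence degree at most $t+N-(t+1)=N-1$. This field contains every $\gamma_j$, and the $\ln\gamma_j$ are $\mathbb Q$-independent. That contradicts Schanuel's conjecture. So the conjecture implies Proposition 2 for all real parameters.

The second extension is unconditional. Fix a strongly connected, symbol-labeled transition diagram. Let $\theta$ range over the positive transition probabilities on it, with $\pi$ stationary. The parameter set is convex and relatively open. Each $p(w)$ is a rational function of $\theta$ that is identically zero or everywhere positive. So each $h_\mu(L)$ is real-analytic in $\theta$.

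Suppose some algebraic $\theta_0$ has infinitely many predictive states. Fix $r$, $g$, and $L_0$. Form the matrix with rows $L\ge L_0$ and columns $L^kh_\mu(L+j)$, for $j\le r$ and $k\le g$. By Theorem 1, some maximal minor is nonzero at $\theta_0$.

A recurrence of this shape can hold only where that minor vanishes. The zero set of a nonzero analytic function is a null set, and there are countably many shapes. Together, the two arguments give:

**Theorem 3.** *(a) If Schanuel's conjecture holds, Theorem 1 holds for all real parameters.*

*(b) Unconditionally, if one algebraic parameter setting on a strongly connected diagram gives infinitely many predictive states, then $h_\mu(L)$ is nonholonomic for Lebesgue-almost every setting on that diagram.*

## V. Recognizing Closed Forms

Finitely many predictive states give a deterministic weighted automaton for $p$. Conversely, such an automaton makes $\Gamma$ finitely generated. Determinizability is decidable over number fields [16], and in polynomial space over $\mathbb Q$ [17]. By Theorem 1, the same holds for the existence of a closed form. Two classes allow more explicit answers.

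### A. Unifilar generators

Consider a unifilar HMM with $\pi$ strictly positive, such as a finite $\epsilon$-machine. Call it *balanced* if $\Pr(w|s)=\Pr(w|s')$ whenever a word $w$ labels a loop at both $s$ and $s'$. This is the twins property of automata theory [18], and the deletion argument below is the usual one for it.

Suppose the HMM is balanced, and let $w$ be generated from both $s$ and $s'$. Follow the two paths together. If $|w|\ge n^2$, some pair of states repeats. Deleting the segment between the repeats leaves $\Pr(w|s)/\Pr(w|s')$ unchanged. So these ratios take finitely many values.

The ratios, together with the partial map sending each start state to its end state, determine $\eta^w$. Hence the MSP is finite.

Now suppose $w$ violates balance at $s$ and $s'$. Replace $w$ by $w^{n!}$, so that the partial map $f$ it induces on states is idempotent. Then

$$p(w^{k+1})=\sum_{t\in\operatorname{dom}f}\pi_t\Pr(w|t)\,\Pr\bigl(w|f(t)\bigr)^k .$$

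This is a positive combination of exponentials in $k$, with at least two distinct bases. By Cauchy–Schwarz, $p(w|w^{k+1})$ strictly increases with $k$. So there are infinitely many predictive states. Theorem 1 now gives:

**Corollary 1.** *A unifilar HMM with algebraic parameters and positive $\pi$ has holonomic $h_\mu(L)$ if and only if it is balanced.*

Balance says that the ratios of transition probabilities multiply to one around every cycle in the graph of state pairs. For rational parameters this is checked in polynomial time, using a spanning tree in each strongly connected component.

Imbalance is an open condition, so Theorem 3(b) applies whenever it occurs. A strongly connected unifilar diagram therefore has closed forms either for all parameters or for almost none.

### B. Positive generators

Let every entry of every $T^{(x)}$ be at least $\tau>0$, and let $\pi$ be stationary. By Birkhoff contraction [19], $\eta^{uw}-\eta^w\to0$ uniformly in $u$ and $w$ as $|w|\to\infty$.

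If there are finitely many predictive states, any two differ by a fixed amount on some word of length $n$. Then $p(\cdot|uw)=p(\cdot|w)$ for all sufficiently long $w$, and the process has finite Markov order. Conversely, finite Markov order gives finitely many predictive states.

What remains of the spectral decomposition at infinite order? The standard method of analytic transfer operators answers this [3,20]. We use Rugh's complex cone [21] and set

$$\Omega=\Bigl\{\eta\in\mathbb C^n:\ \textstyle\sum_i\eta_i=1,\ \operatorname{Re}(\eta_i\bar\eta_j)>0\text{ for all }i,j\Bigr\}.$$

This set contains $\pi$ and is open in its hyperplane. Summing the inequalities over $j$ shows $\operatorname{Re}\eta_i>0$. Summing over both indices shows $\sum_i|\eta_i|^2\le1$.

For $\eta\in\overline\Omega$ and any two columns $b,c$ of $T^{(x)}$,

$$\operatorname{Re}\bigl[(\eta\cdot b)\overline{(\eta\cdot c)}\bigr]=\sum_{i,j}b_ic_j\operatorname{Re}(\eta_i\bar\eta_j)\ge\tau^2 .$$

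Also, $p_x(\eta)=\eta T^{(x)}\mathbf 1$ has real part at least $\tau$. Hence $\eta\mapsto\eta T^{(x)}/p_x(\eta)$ sends $\overline\Omega$ into a compact subset of $\Omega$. By Montel's theorem, the operator

$$(Wf)(\eta)=\sum_xp_x(\eta)\,f\bigl(\eta T^{(x)}/p_x(\eta)\bigr)$$

is compact on the bounded holomorphic functions on $\Omega$.

The function $\varphi=-\sum_xp_x\ln p_x$ belongs to this space, and $h_\mu(L)=(W^{L-1}\varphi)(\pi)$. The spectral theory of compact operators gives, for every $\rho>0$,

$$h_\mu(L)=\sum_{|\lambda|\ge\rho}\ \sum_{k<\nu_\lambda}\bigl(W_\lambda(W-\lambda)^k\varphi\bigr)(\pi)\binom{L-1}{k}\lambda^{L-1-k}+O(\rho^L). \tag{5}$$

The sum runs over finitely many eigenvalues $\lambda$, with spectral projections $W_\lambda$ and indices $\nu_\lambda$. Likewise, $E(z)=\bigl((z-W)^{-1}\varphi\bigr)(\pi)$ is meromorphic for $z\ne0$.

If $z=0$ were a regular point or a pole, $E$ would be meromorphic on the sphere and hence rational. Theorem 1 therefore implies:

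**Corollary 2.** *For a stationary positive HMM with algebraic parameters, $h_\mu(L)$ is holonomic if and only if the Markov order is finite. Otherwise Eq. (5) holds to every exponential order, and $z=0$ is an essential singularity of $E(z)$ or a limit of its poles.*

## VI. Examples

### A. Even Process

State $A$ emits $0$ and stays with probability $1-q$, or emits $1$ and moves to $B$ with probability $q$. State $B$ emits $1$ and returns to $A$.

The only words that loop at both states are $1^{2k}$, and they have probability $q^k$ from each. The machine is balanced for every $q$. This is why a closed form exists in Ref. [1] despite the infinite Markov order.

### B. Alternating biased coins

Two states alternate, emitting $1$ with probabilities $a$ and $b$ in $(0,1)$. The word $10$ loops at both, with probabilities $a(1-b)$ and $b(1-a)$.

For all algebraic $a\ne b$, the sequence $h_\mu(L)$ is therefore nonholonomic. A two-state $\epsilon$-machine already lies beyond every finite spectrum. Its limit $h_\mu$ is nonetheless elementary, being the mean of the two coin entropies.

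### C. A Markov chain in noise

A stationary binary chain flips with probability $\alpha$ and is read with error probability $\varepsilon$. Take both in $(0,1)$ and different from $1/2$.

The matrix $T^{(0)}$ is positive and invertible. So $p(0^k)=b_1\lambda_1^k+b_2\lambda_2^k$, with $\lambda_1>|\lambda_2|>0$ and $b_1>0$. Also $b_2\ne0$, because

$$p(00)=\tfrac14\bigl[1+(1-2\alpha)(1-2\varepsilon)^2\bigr]\neq p(0)^2 .$$

Thus $p(0|0^k)$ tends to $\lambda_1$ without ever equaling it, and there are infinitely many predictive states. For all such algebraic $\alpha$ and $\varepsilon$, the myopic entropy rate is nonholonomic.

Splitting a state, or the symbol $1$, into equally likely copies leaves $p(0^k)$ unchanged. This supplies an algebraic example on every fully connected diagram with at least two states and two symbols. By Theorem 3(b), almost every HMM of each such size has nonholonomic $h_\mu(L)$.

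## VII. Conclusion

Reference [1] showed that finite mixed-state presentations give closed-form entropy convergence. For algebraic parameters we showed that the implication reverses, even when closed form is taken to mean holonomic. The entropy curve alone therefore determines whether a process has finitely many predictive states.

Two limits of the result should be kept in view. First, for a particular transcendental parameter setting, the converse rests on Schanuel's conjecture. Second, the theorems concern the sequence $h_\mu(L)$. They do not rule out simple values for the entropy rate or the excess entropy, or formulas outside the holonomic class. Such formulas, like the expansion in Eq. (5), are what an exact theory of infinite-state processes will have to use.

## Appendix: Prime Onsets for the Simple Nonunifilar Source

Take $\pi=(\tfrac12,\tfrac12)$ and

$$T^{(0)}=\frac12\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T^{(1)}=\frac12\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

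Here $R=\mathbb Z[1/2]$, so the primes are the odd primes. The matrix $(2T^{(0)})^k$ has rows $(1,k)$ and $(0,1)$. For words of length $L$, this gives

$$p(0^L)=\frac{L+2}{2^{L+1}},\qquad p(0^a\,1\,0^{c_1}\,1\cdots0^{c_k}\,1\,0^b)=\frac{(a+1)\,c_1\cdots c_k\,(b+1)}{2^{L+1}} .$$

Every factor in the second numerator is at most $L$. So an odd prime $\ell$ first appears in $p(0^{\ell-2})$, and its onset is $\ell-2$. The first entropies show $3$ and $5$ entering:

$$H(1)=2\ln2-\tfrac34\ln3,\qquad H(2)=\tfrac32\ln2,\qquad H(3)=\tfrac72\ln2-\tfrac38\ln3-\tfrac5{16}\ln5 .$$

Every odd prime has an onset, so $h_\mu(L)$ is nonholonomic. By Theorem 2, reproducing $h_\mu(1),\dots,h_\mu(2\ell-5)$ requires dimension at least $(\ell-1)/2$. For instance, no matrix of dimension less than $50$ reproduces the first $197$ values for this two-state source.

## References

1. P. M. Riechers and J. P. Crutchfield, Spectral simplicity of apparent complexity, Part II, arXiv:1706.00883.
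2. D. Blackwell, Trans. First Prague Conf. on Information Theory (1957), 13–20.
3. G. Han and B. Marcus, IEEE Trans. Inf. Theory 52 (2006), 5251.
4. A. E. Allahverdyan, Entropy of hidden Markov processes via cycle expansion, arXiv:0810.4341.
5. A. M. Jurgens and J. P. Crutchfield, Shannon entropy rate of hidden Markov processes, arXiv:2008.12886.
6. J. Bell and D. Smertnig, Noncommutative rational Pólya series, Selecta Math. 27 (2021).
7. S. Gerhold, On some non-holonomic sequences, Electron. J. Combin. 11 (2004).
8. P. Flajolet, S. Gerhold, and B. Salvy, arXiv:math/0501379; M. Klazar, arXiv:math/0502141.
9. R. P. Stanley, European J. Combin. 1 (1980), 175.
10. S. Lang, *Fundamentals of Diophantine Geometry* (Springer, 1983), Ch. 2.
11. J.-H. Evertse, H. P. Schlickewei, and W. M. Schmidt, Ann. of Math. 155 (2002), 807.
12. A. Baker, *Transcendental Number Theory* (Cambridge, 1975), Ch. 2.
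13. D. Roy, J. Number Theory 41 (1992), 22. The form used here is stated in the introduction of D. Roy and M. Waldschmidt, Canad. Math. Bull. 36 (1993), 358.
14. S. Dasgupta, Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt–Masser, Essential Number Theory 2 (2023), 93.
15. C. J. Ellison, J. R. Mahoney, R. G. James, J. P. Crutchfield, and J. Reichardt, Chaos 21 (2011), 037107.
16. J. Bell and D. Smertnig, Computing the linear hull, LICS 2023, arXiv:2209.02260.
17. R. Guttenberg, N. Lhote, M. Shirmohammadi, and J. Worrell, arXiv:2612.22120.
18. C. Choffrut, Theoret. Comput. Sci. 5 (1977), 325; M. Mohri, Comput. Linguist. 23 (1997), 269.
19. E. Seneta, *Non-negative Matrices and Markov Chains* (Springer, 1981), Ch. 3.
20. D. Ruelle, Invent. Math. 34 (1976), 231; M. Pollicott, Invent. Math. 181 (2010), 209.
21. H. H. Rugh, Ann. of Math. 171 (2010), 1707.
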